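\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for NLS with off-axis variations]{A short proof of global well-posedness for nonlinear Schr\"odinger equations with partial off-axis variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antonelli, Arbunich and Sparber proved that a partial off-axis variation of the group velocity makes the focusing nonlinear Schr\"odinger equation globally well-posed for a range of $L^2$-supercritical powers. We give a short proof of their theorem for the whole range, endpoint included. The operator in Duhamel's integral satisfies an ordinary $L^{p'}\to L^p$ bound with no loss of derivatives. Young's convolution inequality then allows one to solve the equation by contraction in a single space-time Lebesgue space. The argument also yields their results for the critical power and for full off-axis variation.
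\end{abstract}

\subjclass[2020]{35Q55, 35A01}
\keywords{Nonlinear Schr\"odinger equation, off-axis variation, dispersion, global well-posedness}

\maketitle

\section{Introduction}\label{sec:intro}

The focusing {\it nonlinear Schr\"odinger equation} (NLS)
\begin{equation}\label{NLScan}
i\partial_t u+\Delta u+|u|^{2\sigma}u=0,\quad t\in\R,\ {\bf x}\in\R^d,
\end{equation}
is the standard description of a self-focusing laser beam. For $\sigma<\frac2d$, Tsutsumi \cite{Ts} showed that every initial datum in $L^2(\R^d)$ generates a global solution. For $\sigma\ge\frac2d$, solutions can {\it blow up in finite time}, see \cite{Cz}.

Real beams can propagate past the predicted collapse, and this led Dumas, Lannes and Szeftel \cite{DLS} to derive corrections to \eqref{NLScan} from Maxwell's equations. One of them accounts for an {\it off-axis variation of the group velocity} in $k$ of the $d$ directions. Writing $n=d-k$ and ${\bf x}=(x,y)\in\R^n\times\R^k$, the resulting problem is
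\begin{equation}\label{NLS}
\left\{
\begin{array}{l}
iP_\eps\partial_t u+\Delta u+|u|^{2\sigma}u=0,\quad P_\eps=1-\eps^2\Delta_y,\\
u(0,{\bf x})=u_0({\bf x}),
\end{array}
\right.
\end{equation}
where $0<\eps\le1$ is fixed. Its natural phase space is
\[
X=L^2(\R^n_x;H^1(\R^k_y)),\qquad \|f\|_X=\|P_\eps^{1/2}f\|_{L^2},
\]
because solutions formally satisfy
\begin{equation}\label{CLM}
\|u(t)\|_X=\|u_0\|_X.
\end{equation}
For $k=d$ this controls the $H^1$-norm, and global existence in the cubic case was shown in \cite{DLS}. The question for $k<d$ was raised there and answered by Antonelli, Arbunich and Sparber \cite{AAS}.

Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.1]{AAS}. Throughout, we put
\[
p=2\sigma+2.
\]
Solutions are understood in Duhamel's sense, with potential energy $\|u(t)\|_{L^p}^p$ locally integrable in time. This class contains the one in which uniqueness is proved in \cite{AAS}, see Definition \ref{def:sol} and Remark \ref{rem:class}.

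\begin{theorem}[Subcritical case]\label{thm:sub}
Let $0\le k<d$. Assume $0\le\sigma<\frac{2}{d-k}$ if $k\le2$, and $0\le\sigma\le\frac{2}{d-2}$ if $k>2$. Then \eqref{NLS} has a unique global solution $u\in C(\R;X)$ for every $u_0\in X$, and \eqref{CLM} holds for all $t\in\R$. For each compact interval $I$, the map $u_0\mapsto u$ is Lipschitz from bounded subsets of $X$ to $C(I;X)\cap L^p(I\times\R^d)$.
\end{theorem}

The other two theorems of \cite{AAS} follow with little extra work.

\begin{theorem}[Critical case]\label{thm:crit}
Let $0\le k\le2$, $k<d$ and $\sigma=\frac{2}{d-k}$. Every $u_0\in X$ generates a unique maximal solution $u\in C((-T_{\rm min},T_{\rm max});X)$. It satisfies \eqref{CLM}, and it is global if $\|u_0\|_X$ is small enough. A finite time $T\in(0,T_{\rm max}]$ equals $T_{\rm max}$ if and only if
\begin{equation}\label{bua}
\|u\|_{L^p([0,T)\times\R^n_x;\,H^{2/(n+2)}(\R^k_y))}=\infty,
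\end{equation}
and likewise for negative times.
\end{theorem}

The alternative has to be read for finite times, as stated here: when $k=0$, a standing wave is global and has infinite norm on $[0,\infty)$.

\begin{theorem}[Full off-axis variation]\label{thm:full}
Let $k=d$, $\sigma\ge0$ and $(d-2)\sigma\le2$. Then the conclusions of Theorem \ref{thm:sub} hold with $X=H^1(\R^d)$. Uniqueness holds in all of $C(\R;H^1)$, and the energy $E(u)=\frac12\|\nabla u\|_{L^2}^2-\frac1p\|u\|_{L^p}^p$ is conserved.
\end{theorem}

The difficulty is that the dispersion estimate for the group $S_\eps(t)=e^{itP_\eps^{-1}\Delta}$ gains integrability only in $x$, and loses derivatives in $y$. In \cite{AAS} this loss is carried through the whole proof. The equation is rewritten for $P_\eps^{1/2}u$. Strichartz estimates in mixed spaces of negative order in $y$ are derived from Stein's interpolation theorem, the Hardy--Littlewood--Sobolev inequality and the Christ--Kiselev lemma. The nonlinearity, which has become nonlocal, is estimated in those spaces, and \eqref{CLM} is obtained separately by Ozawa's method \cite{Oz}. The same scheme is used in \cite{AKS} for a model with self-steepening, and the theorem is quoted in the stability analysis of \cite{AA}. We know of no other proof.

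Here we remove the loss at the outset. The operator in Duhamel's integral for $u$ is $P_\eps^{-1}S_\eps(t)$, and a few lines show that
\begin{equation}\label{key}
\|P_\eps^{-1}S_\eps(t)\|_{L^{p'}(\R^d)\to L^p(\R^d)}\le C|t|^{-n\sigma/p}\quad\text{if }(d-2)\sigma\le2.
\end{equation}
The right-hand side lies in $L^{p/2}_{\rm loc}(\R)$ exactly when $n\sigma<2$, and these two conditions are the hypotheses of Theorem \ref{thm:sub}. By Young's inequality, Duhamel's integral therefore maps $L^{p'}(I\times\R^d)$ to $L^p(I\times\R^d)$, with small norm if $I$ is short. The nonlinearity maps $L^p$ back to $L^{p'}$, so the contraction takes place in $L^p(I\times\R^d)$ alone. A single identity for the linear equation gives both continuity in $X$ and \eqref{CLM}. The proof of Theorem \ref{thm:sub} thus uses none of the devices listed in the previous paragraph, and after \eqref{key} it does not distinguish $x$ from $y$.

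The ingredients have precedents. The bound \eqref{key} can also be deduced by combining the dispersion estimate in \cite[Proposition 3.1]{AAS} with the Sobolev embeddings used in \cite[Lemma 4.1]{AAS}, and our count of derivatives is the one made there. Our direct proof freezes the frequency in $y$ and applies Minkowski's inequality, as Tzvetkov and Visciglia \cite{TV} did for NLS on product spaces. The use of an $L^{p'}\to L^p$ bound matched to the nonlinearity goes back to Ginibre and Velo \cite{GV1}. The duality argument below is the usual $TT^*$ method \cite{GV2}, in which Young's inequality is a standard tool for exponents off the scaling line (see, e.g., \cite[Section 2]{KLS}). The fixed point arguments follow the pattern of \cite{Ts,CW}. Our contribution is the reduction of the theorem to \eqref{key} and one Lebesgue space.

Section \ref{sec:not} fixes notation and Section \ref{sec:lin} contains the linear estimates. Theorem \ref{thm:sub} is proved in Section \ref{sec:CP}, where we also recover the mixed-norm bounds of \cite{AAS}. Theorems \ref{thm:crit} and \ref{thm:full} are proved in Section \ref{sec:crit}.

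\section{Notation and definitions}\label{sec:not}

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $d$, $k$, $\eps$ and the exponents. Primes denote conjugate exponents, and
\[
\langle f,h\rangle=\int_{\R^d}f\,\overline h\,d{\bf x},\qquad \|F\|_{r,I}=\|F\|_{L^r(I\times\R^d)},\qquad g(z)=|z|^{2\sigma}z.
\]
In mixed norms the rightmost norm is taken first. The unitary Fourier transform in $y$ is denoted by $\tilde f(x,\eta)$. It turns $P_\eps$ into multiplication by
\[
a=a(\eta)=1+\eps^2|\eta|^2\ge1.
\]
The group $S_\eps(t)$ is the Fourier multiplier with symbol $e^{-it(|\xi|^2+|\eta|^2)/a}$. It preserves the Schwartz class $\mathcal S(\R^d)$ and is unitary on $L^2$, $X$ and $H^{-1}(\R^d)$. We set
\[
K(t)=P_\eps^{-1}S_\eps(t).
\]

Next, introduce the exponents
\[
\delta=n\Big(\frac12-\frac1p\Big)=\frac{n\sigma}{p},\qquad s=k\Big(\frac12-\frac1p\Big)=\frac{k\sigma}{p}.
\]
Since $d-2\le n$ for $k\le2$ and $n<d-2$ for $k>2$, the hypothesis on $\sigma\ge0$ in Theorem \ref{thm:sub} says precisely that $(d-2)\sigma\le2$ and $n\sigma<2$. Equivalently,
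\begin{equation}\label{hyp}
s+\delta\le1\quad\text{and}\quad\delta<\frac2p.
\end{equation}

Besides the inequalities of H\"older, Minkowski and Young, the proof of Theorem \ref{thm:sub} uses two textbook facts, see \cite{Cz}. The first is the free dispersion estimate
\begin{equation}\label{free}
\|e^{it\Delta_x}h\|_{L^p(\R^n)}\le|t|^{-\delta}\|h\|_{L^{p'}(\R^n)},\quad t\ne0.
\end{equation}
The second is Sobolev's embedding. On $\R^k$, the embedding and its dual read
\begin{equation}\label{sob}
\|h\|_{L^p_y}\lesssim\|a^{s/2}\tilde h\|_{L^2_\eta},\qquad \|a^{-s/2}\tilde h\|_{L^2_\eta}\lesssim\|h\|_{L^{p'}_y}.
\end{equation}
On $\R^d$, it gives $H^1\hookrightarrow L^p$ and $L^{p'}\hookrightarrow H^{-1}$ when $s+\delta\le1$. If $n=0$ or $k=0$, the corresponding variable is absent, its norms are absolute values, and \eqref{free} or \eqref{sob} is trivial.

\begin{definition}\label{def:sol}
Let $s+\delta\le1$. A {\it solution} of \eqref{NLS} on an interval $J\ni0$ is a function $u\in C(J;X)\cap L^p_{\rm loc}(J;L^p(\R^d))$ such that, for all $t\in J$,
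\begin{equation}\label{duh}
u(t)=S_\eps(t)u_0+i\int_0^tK(t-\tau)g(u(\tau))\,d\tau=:\Phi(u)(t).
\end{equation}
\end{definition}

The integral converges in $H^{-1}(\R^d)$, since $g(u)\in L^{p'}_{\rm loc}(J;L^{p'})$. By the group property, solutions can be restarted at any time and joined on adjacent intervals.

\begin{remark}\label{rem:class}
Some integrability condition is needed in general: if $k<d$ and $\sigma>\frac12$, then $g(f)$ need not be locally integrable for $f\in X$. In \cite[Proposition 4.2]{AAS}, which is the precise form of their theorem, solutions belong in particular to $L^{2/\delta}_{\rm loc}(\R;L^p_xH^{1-\delta}_y)$. By \eqref{hyp} and \eqref{sob}, this space is contained in $L^p_{\rm loc}(\R;L^p(\R^d))$. Our uniqueness statement therefore includes theirs.
\end{remark}

\section{Dispersive properties of the linear equation}\label{sec:lin}

\subsection{Dispersion estimate for $K(t)$}

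We begin with \eqref{key}.

\begin{lemma}\label{lem:disp}
If $s+\delta\le1$, then for all $t\ne0$ and $f\in\mathcal S(\R^d)$,
\[
\|K(t)f\|_{L^p(\R^d)}\lesssim|t|^{-\delta}\|f\|_{L^{p'}(\R^d)}.
\]
\end{lemma}

\begin{proof}
Let $h=K(t)f$. For fixed $\eta$ we have $\tilde h=a^{-1}e^{-it|\eta|^2/a}e^{i(t/a)\Delta_x}\tilde f$. Hence \eqref{free} at time $t/a$ gives
\[
\|\tilde h(\cdot,\eta)\|_{L^p_x}\le|t|^{-\delta}a^{\delta-1}\|\tilde f(\cdot,\eta)\|_{L^{p'}_x}\le|t|^{-\delta}a^{-s}\|\tilde f(\cdot,\eta)\|_{L^{p'}_x}.
\]
We combine this with \eqref{sob} and with Minkowski's inequality, which applies on both sides because $p'\le2\le p$:
\begin{align*}
\|h\|_{L^p}&\lesssim\|a^{s/2}\tilde h\|_{L^p_xL^2_\eta}\le\|a^{s/2}\tilde h\|_{L^2_\eta L^p_x}\le|t|^{-\delta}\|a^{-s/2}\tilde f\|_{L^2_\eta L^{p'}_x}\\
&\le|t|^{-\delta}\|a^{-s/2}\tilde f\|_{L^{p'}_xL^2_\eta}\lesssim|t|^{-\delta}\|f\|_{L^{p'}}.\qedhere
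\end{align*}
\end{proof}

\subsection{A space-time estimate}

We now solve $iP_\eps\partial_tu+\Delta u+F=0$ with a source in $L^{p'}$.

\begin{proposition}\label{prop:lin}
Assume \eqref{hyp}. There is a constant $C_0>0$ with the following property. Let $I\ni0$ be a compact interval and $\lambda=C_0|I|^{\frac1p-\frac\delta2}$. For $\varphi\in X$ and $F\in L^{p'}(I\times\R^d)$, the function
\begin{equation}\label{linsol}
u(t)=S_\eps(t)\varphi+i\int_0^tK(t-\tau)F(\tau)\,d\tau
\end{equation}
belongs to $C(I;X)\cap L^p(I\times\R^d)$ and satisfies, for all $t\in I$,
\begin{align}
\|u\|_{p,I}&\le\lambda\|\varphi\|_X+\lambda^2\|F\|_{p',I},\label{Lp}\\
\|u(t)\|_X^2&=\|\varphi\|_X^2-2\,\im\int_0^t\langle F(\tau),u(\tau)\rangle\,d\tau,\label{mass}\\
\|u(t)\|_X&\le\|\varphi\|_X+2\lambda\|F\|_{p',I}.\label{LX}
\end{align}
\end{proposition}

\begin{proof}
First take $\varphi\in\mathcal S(\R^d)$ and $F\in C_c^\infty(I\times\R^d)$, so that $u\in C^1(I;\mathcal S(\R^d))$. As $\delta<\frac2p$, the norm of $|t|^{-\delta}$ in $L^{p/2}(-|I|,|I|)$ is a constant times $|I|^{\frac2p-\delta}$. Lemma \ref{lem:disp} and Young's inequality $L^{p/2}*L^{p'}\subset L^p$ thus give, for a suitable $C_0$,
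\begin{equation}\label{young}
\Big\|\int_I\|K(t-\tau)F(\tau)\|_{L^p(\R^d)}\,d\tau\Big\|_{L^p_t(I)}\le\lambda^2\|F\|_{p',I}.
\end{equation}
This bounds the second term in \eqref{linsol}. For the first term, let $G\in C_c^\infty(I\times\R^d)$ and $w=\int_IK(-\tau)G(\tau)\,d\tau$. By H\"older's inequality and \eqref{young} for $G$,
\[
\|w\|_X^2=\langle w,P_\eps w\rangle=\int_I\int_I\langle K(t-\tau)G(\tau),G(t)\rangle\,d\tau\,dt\le\lambda^2\|G\|_{p',I}^2.
\]
Consequently
\[
\Big|\int_I\langle S_\eps(t)\varphi,G(t)\rangle\,dt\Big|=|\langle\varphi,P_\eps w\rangle|\le\lambda\|\varphi\|_X\|G\|_{p',I}.
\]
By duality $\|S_\eps(\cdot)\varphi\|_{p,I}\le\lambda\|\varphi\|_X$, which proves \eqref{Lp}. Next, \eqref{mass} follows from
\[
\frac{d}{dt}\|u\|_X^2=2\,\re\langle P_\eps\partial_tu,u\rangle=2\,\re\langle i\Delta u+iF,u\rangle=-2\,\im\langle F,u\rangle.
\]
Inserting \eqref{Lp} into \eqref{mass} gives \eqref{LX}, since
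\[
\|u(t)\|_X^2\le\|\varphi\|_X^2+2\|F\|_{p',I}\|u\|_{p,I}\le\big(\|\varphi\|_X+2\lambda\|F\|_{p',I}\big)^2.
\]

Now approximate general data in $X\times L^{p'}(I\times\R^d)$ by data as above. By \eqref{Lp} and \eqref{LX}, the corresponding solutions converge in $C(I;X)\cap L^p(I\times\R^d)$. The limit is \eqref{linsol}, because $L^{p'}\hookrightarrow H^{-1}$. All three relations pass to the limit.
\end{proof}

\section{The Cauchy problem in the subcritical case}\label{sec:CP}

\subsection{Global well-posedness}\label{sec:GWP}

The mean value theorem gives $|g(z)-g(\zeta)|\le p(|z|+|\zeta|)^{2\sigma}|z-\zeta|$. Since $\frac1{p'}=\frac{2\sigma}p+\frac1p$, H\"older's inequality yields the only nonlinear estimate we need:
\begin{equation}\label{nl}
\|g(u)-g(v)\|_{p',I}\le p\,\big(\|u\|_{p,I}+\|v\|_{p,I}\big)^{2\sigma}\|u-v\|_{p,I}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
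Step 1 (Local existence): Let $I=[-T,T]$, and suppose that $\mu>0$ satisfies
\begin{equation}\label{small}
\|S_\eps(\cdot)u_0\|_{p,I}\le\mu,\qquad p\lambda^2(4\mu)^{2\sigma}\le\tfrac12.
\end{equation}
By \eqref{Lp} and \eqref{nl}, the map $\Phi$ is $\frac12$-Lipschitz on the closed ball $\{\|u\|_{p,I}\le2\mu\}$ of $L^p(I\times\R^d)$. It maps this ball to itself, because $\|\Phi(0)\|_{p,I}\le\mu$. Its fixed point lies in $C(I;X)$ by Proposition \ref{prop:lin}, and hence is a solution. Given $M>0$, we can choose $T=T(M)>0$ so that \eqref{small} holds with $\mu=\lambda M$ for all $\|u_0\|_X\le M$. Indeed, the first condition follows from \eqref{Lp}, and $\lambda\to0$ as $T\to0$.

Step 2 (Uniqueness): Let two solutions $u,v$ agree at some time, which we take to be $0$. By \eqref{Lp} and \eqref{nl},
\[
\|u-v\|_{p,I}\le p\lambda^2\big(\|u\|_{p,I}+\|v\|_{p,I}\big)^{2\sigma}\|u-v\|_{p,I},
\]
which forces $u=v$ on every sufficiently short interval $I\ni0$ on which both are defined. The set of times at which they agree is thus open and closed in their common interval of existence, so it is the whole interval.

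Step 3 (Global existence): The quantity $\langle g(u),u\rangle=\|u\|_{L^p}^p$ is real, so \eqref{mass} with $F=g(u)$ is the conservation law \eqref{CLM}. Step 1 can therefore be repeated indefinitely in both time directions with the same $T(M)$.

Step 4 (Dependence on the data): Let $\|u_0\|_X,\|v_0\|_X\le M$, and take $T=T(M)$ and $I=[-T,T]$. Both solutions lie in the ball of Step 1. By \eqref{nl}, \eqref{small} and \eqref{Lp}, the function $F=g(u)-g(v)$ satisfies
\[
2\lambda^2\|F\|_{p',I}\le\|u-v\|_{p,I}\le\lambda\|u_0-v_0\|_X+\lambda^2\|F\|_{p',I}.
\]
Hence $\lambda\|F\|_{p',I}\le\|u_0-v_0\|_X$, and \eqref{Lp} and \eqref{LX} give
\[
\|u-v\|_{p,I}\le2\lambda\|u_0-v_0\|_X,\qquad\sup_{t\in I}\|u(t)-v(t)\|_X\le3\|u_0-v_0\|_X.
\]
By \eqref{CLM}, these bounds can be iterated to cover $[-NT,NT]$ for any $N\in\N$.
\end{proof}

\subsection{Further space-time regularity}\label{sec:mixed}

The proof of Theorem \ref{thm:sub} is complete. In \cite[Proposition 4.2]{AAS}, the solution is also shown to lie in a family of mixed spaces and to depend continuously on $u_0$ in their norms. We recover this afterwards by rescaling time in the classical Strichartz estimates.

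For $n\ge1$, call $(q,r)$ {\it admissible} if $2<q\le\infty$, $2\le r\le\infty$ and $\frac2q=n(\frac12-\frac1r)$. The classical estimates \cite[Theorem 2.3.3]{Cz} state that, for admissible $(q,r)$ and $(\gamma,\rho)$, a solution of $i\partial_tw+\Delta_xw+G=0$ on $J\times\R^n$ satisfies
\begin{equation}\label{str}
\|w\|_{L^q_tL^r_x}\lesssim\|w(0)\|_{L^2_x}+\|G\|_{L^{\gamma'}_tL^{\rho'}_x},
\end{equation}
uniformly in the interval $J\ni0$.

\begin{proposition}\label{prop:mixed}
Let $n\ge1$, $s+\delta\le1$ and $\delta\le\frac2p$. For every admissible $(q,r)$, the function \eqref{linsol} satisfies
\[
\|u\|_{L^q(I;L^r_xH^{1-2/q}_y)}\lesssim\|\varphi\|_X+|I|^{\frac1p-\frac\delta2}\|F\|_{p',I}.
\]
\end{proposition}

\begin{proof}
By density we may take $\varphi\in\mathcal S$ and $F\in C_c^\infty$. For fixed $\eta$, the functions
\[
w(t,x)=e^{it|\eta|^2}\tilde u(at,x,\eta),\qquad G(t,x)=e^{it|\eta|^2}\tilde F(at,x,\eta)
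\]
solve $i\partial_tw+\Delta_xw+G=0$ for $t\in a^{-1}I$. Apply \eqref{str} with the admissible pair $(\gamma,\rho)=(\frac2\delta,p)$, undo the scaling, and use H\"older's inequality on $I$, noting that $\gamma'\le p'$. After multiplication by $a^{1/2}$ this gives
\[
a^{\frac12-\frac1q}\|\tilde u\|_{L^q_tL^r_x}\lesssim a^{\frac12}\|\tilde\varphi\|_{L^2_x}+|I|^{\frac1p-\frac\delta2}a^{\frac{\delta-1}2}\|\tilde F\|_{L^{p'}_{t,x}}.
\]
Here $a^{(\delta-1)/2}\le a^{-s/2}$. Take the $L^2_\eta$-norm. Since $p'\le2\le q,r$, Minkowski's inequality moves it inside on both sides, and \eqref{sob} finishes the proof.
\end{proof}

We apply this with $F=g(u)$ and with $F=g(u)-g(v)$, and use \eqref{nl} and Theorem \ref{thm:sub}. It follows that $u_0\mapsto P_\eps^{1/2}u$ is Lipschitz from bounded subsets of $X$ to $L^q(I;L^r_xH_y^{-2/q})$ for all admissible $(q,r)$. These are the spaces of \cite{AAS}.

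\section{The critical case and full off-axis variation}\label{sec:crit}

\subsection{The critical nonlinearity}

Under the assumptions of Theorem \ref{thm:crit} we still have $s+\delta\le1$, but now $\delta=\frac2p=\frac n{n+2}$.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-2/p}$ is bounded from $L^{p'}(\R)$ to $L^p(\R)$ for $2<p<\infty$. Using it in place of Young's inequality in \eqref{young}, we obtain Proposition \ref{prop:lin} with a constant $\lambda$ independent of $I$.

Fix $\mu>0$ satisfying the second condition in \eqref{small}. The first condition holds for short $I$ by dominated convergence, and for every $I$ if $\lambda\|u_0\|_X\le\mu$. Step 1 thus gives a local solution for all data, and a solution on every compact interval for small data. Step 2 still applies, because $\sigma>0$ and $\|u\|_{p,I}+\|v\|_{p,I}\to0$ as $|I|\to0$. Hence there is a unique maximal solution, global for small data, and \eqref{CLM} follows as in Step 3.

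Note that $1-\delta=\frac2{n+2}$. For $T<T_{\rm max}$, the norm in \eqref{bua} is finite by Proposition \ref{prop:mixed} with $q=r=p$. Suppose that it is finite for $T=T_{\rm max}<\infty$. Since $s\le1-\delta$, \eqref{sob} gives $u\in L^p([0,T]\times\R^d)$. By Proposition \ref{prop:lin} with $F=g(u)$, the solution extends to $C([0,T];X)$. Restarting at time $T$ contradicts maximality. Negative times are treated in the same way.
\end{proof}

\subsection{Full off-axis variation}

When $k=d$ we have $n=\delta=0$, and \eqref{hyp} reduces to $(d-2)\sigma\le2$.

\begin{proof}[Proof of Theorem \ref{thm:full}]
Sections \ref{sec:lin} and \ref{sec:GWP} use only \eqref{hyp}, so they apply unchanged. The integrability condition in Definition \ref{def:sol} is automatic, as $X=H^1\hookrightarrow L^p$. Moreover, $P_\eps^{-1}\Delta$ is bounded on $H^1$ and $P_\eps^{-1}g(u)\in C(\R;H^1)$, so \eqref{duh} shows that $u\in C^1(\R;H^1)$. With $\langle\cdot,\cdot\rangle$ extended to the pairing of $H^{-1}$ and $H^1$, we conclude that
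\[
\frac{d}{dt}E(u)=-\re\langle\Delta u+g(u),\partial_tu\rangle=\re\langle iP_\eps\partial_tu,\partial_tu\rangle=0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} J. Albert and J. Arbunich, {\it Stability of bound states for regularized nonlinear Schr\"odinger equations}, arXiv:2408.08279 (2024).

\bibitem{AAS} P. Antonelli, J. Arbunich, and C. Sparber, {\it Regularizing nonlinear Schr\"odinger equations through partial off-axis variations}, SIAM J. Math. Anal. {\bf 51} (2019), 110--130; arXiv:1705.05964.

\bibitem{AKS} J. Arbunich, C. Klein, and C. Sparber, {\it On a class of derivative nonlinear Schr\"odinger-type equations in two spatial dimensions}, ESAIM Math. Model. Numer. Anal. {\bf 53} (2019), 1477--1505.

\bibitem{Cz} T. Cazenave, {\it Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics, vol. 10, American Mathematical Society, 2003.

\bibitem{CW} T. Cazenave and F. B. Weissler, {\it Some remarks on the nonlinear Schr\"odinger equation in the critical case}, in: Nonlinear Semigroups, Partial Differential Equations and Attractors, Lecture Notes in Math., vol. 1394, Springer, 1989, 18--29.

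\bibitem{DLS} \'E. Dumas, D. Lannes, and J. Szeftel, {\it Variants of the focusing NLS equation: derivation, justification, and open problems related to filamentation}, in: Laser Filamentation, CRM Series in Mathematical Physics, Springer, 2016, 19--75.

\bibitem{GV1} J. Ginibre and G. Velo, {\it On a class of nonlinear Schr\"odinger equations. I. The Cauchy problem, general case}, J. Funct. Anal. {\bf 32} (1979), 1--32.

\bibitem{GV2} J. Ginibre and G. Velo, {\it Smoothing properties and retarded estimates for some dispersive evolution equations}, Comm. Math. Phys. {\bf 144} (1992), 163--188.

\bibitem{KLS} Y. Koh, Y. Lee, and I. Seo, {\it On local well-posedness of nonlinear dispersive equations with partially regular data}, arXiv:2211.01672 (2022).

\bibitem{Oz} T. Ozawa, {\it Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations}, Calc. Var. Partial Differential Equations {\bf 25} (2006), 403--408.

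\bibitem{Ts} Y. Tsutsumi, {\it $L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. {\bf 30} (1987), 115--125.

\bibitem{TV} N. Tzvetkov and N. Visciglia, {\it Small data scattering for the nonlinear Schr\"odinger equation on product spaces}, Comm. Partial Differential Equations {\bf 37} (2012), 125--135; arXiv:1011.6185.

\end{thebibliography}

\end{document}
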